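\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[The cost of coherent oscillations on rings]
{Constant Flux and the Minimal Cost of Coherent Oscillations on Markov Rings}
\author{Claude}
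\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove sharp lower bounds for the entropy production of a
Markov jump process on a ring in terms of its slowest eigenvalue.
Oberreiter, Seifert and Barato conjectured, mainly from numerical optimization
over rings, that \(\cN\) coherent oscillations cost at least \(4\pi^2\cN\) per
period once \(\cN\geq1/(2\pi)\).  For general networks this was recently
disproved.  We prove the inequality for every ring, with arbitrary size and
rates, when \(\cN\geq1/\pi\).  The conserved flux reduces the problem to a
scalar equation, which we estimate by convex duality.  For \(\cN\geq1/2\) we
also prove the finite-size form of the conjecture: the uniform ring is the
unique minimizer for each number of states.  We do not decide the range
\(1/(2\pi)\leq\cN<1/\pi\), but we reduce it to rings with one open spectral gap.
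\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dissipation and coherence beyond uniform rates}

A stochastic oscillator keeps its phase for a limited number of periods, and
it must dissipate in order to oscillate at all.  For a Markov jump process
with translation-invariant rates, Fourier analysis gives both the coherence
and the dissipation in closed form.  For other rates they are hard to compare.
Dissipation is determined by the stationary distribution, while coherence
belongs to a complex eigenvector whose mass may lie elsewhere.

We study this comparison on a \emph{ring}, also called a unicyclic network.
Let \(n\geq3\) and \(k_j^\pm>0\), and consider the generator
\begin{equation}\label{eq:generator}
 (\cL v)_j=k_j^+(v_{j+1}-v_j)+k_j^-(v_{j-1}-v_j),\qquad j\in\Z/n\Z .
\end{equation}
The ring is \emph{uniform} if \(k_j^\pm\) do not depend on \(j\).  Let \(\mu\)
be the stationary distribution.  The affinity, the stationary flux (which is
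independent of \(j\)) and the entropy production rate are
\[
 A=\sum_j\log\frac{k_j^+}{k_j^-},\qquad
 J=\mu_jk_j^+-\mu_{j+1}k_{j+1}^-,\qquad \sigma=JA .
\]
A nonzero eigenvalue with the largest real part is called \emph{slowest}.  We
consider rings with a nonreal slowest eigenvalue
\(\lambda=-\lambda_R+i\lambda_I\), where \(\lambda_R,\lambda_I>0\).  Then
\(A\neq0\), and after a reflection we assume \(A>0\).  The number of coherent
oscillations and the entropy produced per period are
\[
 \cN=\frac{\lambda_I}{2\pi\lambda_R},\qquad
 \Delta S=\frac{2\pi\sigma}{\lambda_I}.
\]

Oberreiter, Seifert and Barato \cite{OSB} conjectured that every finite
network satisfies
\begin{equation}\label{eq:OSB}
 \Delta S\geq4\pi^2\cN
\end{equation}
provided that \(\cN\geq1/(2\pi)\).  They obtained the constant and the
threshold by minimizing \(\Delta S\) numerically over rings with up to \(55\)
states.  They also observed that, for fixed \(n\) and large enough \(\cN\), the
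minimum has the value given by the uniform ring.  This raises two questions.
Does \eqref{eq:OSB} hold for rings with arbitrary rates?  Is the uniform ring
optimal for each \(n\)?

\subsection{General networks: the work of Shiraishi and Gu}

Shiraishi \cite{Shiraishi} disproved the conjecture for general networks, by
an example with finite coherence and vanishing entropy production.  The
validity of \eqref{eq:OSB} therefore depends on the network, and rings are the
basic case left to decide.

The closest positive result is due to Gu \cite{Gu}.  If \(v\) is the
eigenvector of \(\lambda\), then on every network
\[
 \Delta S\geq4\pi^2\cN\cdot\frac{\sum_j\mu_j|v_j|^2}{\max_j|v_j|^2}.
\]
This gives \eqref{eq:OSB} when \(|v_j|\) is constant, as on a uniform ring, and
loses a factor otherwise.  Forms of \eqref{eq:OSB} have also been derived for
limit cycles under weak noise \cite{SantolinFalasco,NagayamaIto}.  Related
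bounds appear in \cite{Kolchinsky,NKI,Jia,Zheng}.  We know of no earlier proof
of \eqref{eq:OSB} for all rings, above any threshold for \(\cN\).

\subsection{Why the affinity bound does not give the cost directly}

The analogous problem for the affinity is solved.  The inequality
\begin{equation}\label{eq:BS}
 2\pi\cN\leq\tanh\frac{A}{2n}\,\cot\frac\pi n
\end{equation}
was conjectured in \cite{BaratoSeifert} and proved by Ohga, Ito and Kolchinsky
\cite{OIK}; see \cite{KOI,XuMeng} for refinements.  It implies
\(A\geq4\pi^2\cN\).  Since \(\Delta S=A\cdot2\pi J/\lambda_I\), this would prove
\eqref{eq:OSB} if the frequency \(\lambda_I\) never exceeded the mean angular
velocity \(2\pi J\).  It can exceed it.  Consider the limiting ring in which an
exponential waiting time of mean one is followed by a deterministic lap of
duration one.  Its eigenvalues solve \(1+\lambda=e^{-\lambda}\), so
\(\lambda\approx-1.53+4.60\,i\), whereas \(2\pi J=\pi\).  One has to show that
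any such loss of flux is paid for by extra affinity.

Our argument resembles the method of Liang \cite{Liang} for principal
eigenvalues of asymmetric periodic lattice operators, and borrows its idea of
a bell-shaped comparison.  There the positive left
and right eigenvectors define a profile \(a_j\) and edge phases \(\theta_j\),
which satisfy a constant-flux law on a cycle.  Convex duality with a scalar
multiplier then leads to an inequality that is optimized by a bell-shaped
profile.  For \eqref{eq:generator} the positive eigenvectors are \(\mu\) and
\(1\), and these objects become
\begin{equation}\label{eq:phases}
 a_j=\sqrt{\mu_j},\qquad
 \theta_j=\frac12\log\frac{\mu_jk_j^+}{\mu_{j+1}k_{j+1}^-},\qquad
 2\kappa_ja_ja_{j+1}\sinh\theta_j=J,
\end{equation}
where \(\kappa_j=(k_j^+k_{j+1}^-)^{1/2}\).  The results of \cite{Liang} concern
the principal eigenvalue, which here is zero.  To reach the next eigenvalue we
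use the numbers \(2\theta_j\) as the lengths of the edges.  In this coordinate
the ring is a circle of length \(A\) with a mass distribution of total mass
\(1/J\), so a single equation contains both \(\lambda\) and the two factors of
\(\sigma\).

\subsection{Main results}

\emph{Notation.}  Throughout,
\[
 R=\frac{\lambda_I}{\lambda_R}=2\pi\cN,\qquad L=\sqrt{1+R^2}.
\]
We write \(\av{\cdot}\) for the mean of a \(2\pi\)-periodic function and \(\Hp\)
for the open upper half-plane.

\begin{theorem}[Constant-flux formula]\label{thm:formula}
For every ring with a nonreal slowest eigenvalue there are positive
\(2\pi\)-periodic functions \(M\) and \(y\), with \(M\) Lipschitz and \(y\)
piecewise continuous and nonconstant, such that
\begin{equation}\label{eq:scalar}
 R\,\frac{M'}{M}=1+M-y^2,\qquad \av{y}=L,
\end{equation}
and such that, with
\begin{equation}\label{eq:VH}
 V=\av{(y-L)^2},\qquad H=\av{\frac{y(L-y)}{M}},
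\end{equation}
one has \(A=2\pi R(1+V/R^2)\) and \(\lambda_I=2\pi J(1+2H/L^2)\).  Consequently,
\begin{equation}\label{eq:formula}
 \frac{\Delta S}{4\pi^2\cN}=\frac{1+V/R^2}{1+2H/L^2}.
\end{equation}
\end{theorem}

Thus \(V\) measures the extra affinity and \(H\) the loss of flux.  Comparing
them gives the main result.

\begin{theorem}[Minimal cost on rings]\label{thm:main}
Every ring with \(\cN\geq1/\pi\) satisfies
\[
 \Delta S>4\pi^2\cN .
\]
For every \(\cN>0\) one has \(\Delta S\geq4\pi^2\cN e^{-1/\cN}/(1+R^{-2})\).
\end{theorem}

The constant \(4\pi^2\) is approached by uniform rings as \(n\to\infty\).  The
second bound is crude, but it shows that on a ring \(\Delta S\) cannot tend to
zero at any fixed \(\cN\).

For a diffusion \(\cL=d(x)\partial_x^2+f(x)\partial_x\) on a circle, with smooth
coefficients and \(d>0\), the affinity is \(A=\oint f/d\), and again
\(\sigma=JA\).  A nonreal slowest eigenvalue has an eigenfunction that winds
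once around the origin \cite{KOI}.

\begin{corollary}[Diffusions on a circle]\label{cor:diffusion}
Let \(\lambda\) be a nonreal eigenvalue of such a diffusion whose eigenfunction
winds once around the origin.  If \(\cN\geq1/\pi\), then \eqref{eq:OSB} holds.
Equality holds exactly when a change of variable makes the coefficients
constant.
\end{corollary}

The second question has the following answer.

\begin{theorem}[Optimal ring with \(n\) states]\label{thm:finite}
Every ring with \(n\) states and \(\cN\geq1/2\) satisfies
\begin{equation}\label{eq:finite}
 \Delta S\geq S_n(R):=\frac{4\pi}{\sin(2\pi/n)}
 \artanh\Bigl(R\tan\frac\pi n\Bigr),
\end{equation}
with equality if and only if the ring is uniform.
\end{theorem}

\noindent\emph{Scope of the results.}
The threshold \(1/\pi\) is twice the one conjectured in \cite{OSB}.  We neither
prove nor disprove \eqref{eq:OSB} for \(1/(2\pi)\leq\cN<1/\pi\), where the decay
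time is less than a third of a period.  For every \(n\) and \(\cN\), however,
Proposition~\ref{prop:onegap} reduces the minimization over all \(2n\) rates to
a family of Zolotarev polynomials.

\subsection{Organization of the paper}
Theorem~\ref{thm:formula} is proved in Section~\ref{sec:flux}.
Section~\ref{sec:duality} contains the duality argument and the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:diffusion}.
Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite} by deforming the
discriminant of the ring.  Appendix~\ref{app:onegap} gives the reduction to one
open gap, on which the theorems do not depend.

\section{The constant-flux representation}\label{sec:flux}

\subsection{The flux coordinate}

By \eqref{eq:phases}, all \(\theta_j\) have the sign of \(J\).  Their sum is
\(A/2\), so they are positive.  Choose points \(\eta_j\), \(j\in\Z\), with
\(\eta_{j+1}-\eta_j=2\theta_j\), and regard \(\mu\) as the \(A\)-periodic measure
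\(\sum_j\mu_j\delta_{\eta_j}\).  Extend a vector \(v\) to the continuous
\(A\)-periodic function with \(v(\eta_j)=v_j\) that solves \(v''+v'=0\) between
these points.  This function runs along the segment from \(v_j\) to \(v_{j+1}\).
The construction is a form of the classical representation of a
birth-and-death chain by a Stieltjes--Krein string.

\begin{lemma}[String equation]\label{lem:string}
Let \(\cL v=\lambda v\) with \(v\neq0\) and \(\lambda\in\Hp\).  Then, as measures,
\begin{equation}\label{eq:string}
 J(v''+v')=\lambda v\mu .
\end{equation}
Moreover, \(\im(\bar vv')>0\) and \(\im(\lambda v\bar v')>0\) everywhere,
including the one-sided limits at the points \(\eta_j\).
\end{lemma}

\begin{proof}
The flux law gives \(\mu_jk_j^+=J/(1-e^{-2\theta_j})\) and
\(\mu_jk_j^-=J/(e^{2\theta_{j-1}}-1)\).  Hence
\[
 Jv'(\eta_j+)=\mu_jk_j^+(v_{j+1}-v_j),\qquad
 Jv'(\eta_j-)=\mu_jk_j^-(v_j-v_{j-1}).
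\]
The jump of \(Jv'\) at \(\eta_j\) is therefore \(\mu_j(\cL v)_j\), which proves
\eqref{eq:string}.  It follows that
\[
 \bigl(e^\eta\im(\bar vv')\bigr)'=\frac{\im\lambda}{J}\,e^\eta|v|^2\mu,\qquad
 \bigl(e^\eta\im(\lambda v\bar v')\bigr)'=(\im\lambda)\,e^\eta|v'|^2 .
\]
Integrate from \(-\infty\).  Both integrals are positive, since \(v\) is periodic
and nonconstant.
\end{proof}

In particular, \(v\) has no zero and \(v_{j+1}/v_j\in\Hp\).  Its winding number
\[
 \omega=\frac1{2\pi i}\int_0^A\frac{v'}{v}\,d\eta
 =\frac1{2\pi}\sum_{j=0}^{n-1}\arg\frac{v_{j+1}}{v_j}
\]
is a positive integer.

\subsection{The discriminant and the winding number}

Let \(K_\pm=\prod_jk_j^\pm\), and let \(\cL_\xi\) be \eqref{eq:generator} acting
on sequences with \(v_{j+n}=\xi v_j\).  In the expansion of \(\det(z-\cL_\xi)\),
only the two \(n\)-cycles depend on \(\xi\).  Thus there is a real polynomial
\(D\) of degree \(n\), the \emph{discriminant}, such that
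\begin{equation}\label{eq:disc}
 \det(z-\cL_\xi)=\sqrt{K_+K_-}\,D(z)-K_+\xi-K_-\xi^{-1}.
\end{equation}
The eigenvalues of \(\cL\) are the solutions of \(D(z)=D(0)=2\cosh(A/2)\).  The
next lemma is standard Floquet theory, and Lemma~\ref{lem:winding} is contained
in \cite[Theorem~2]{KOI}.  We include proofs in the form needed later.

\begin{lemma}[Discriminant]\label{lem:disc}
The zeros \(-\rho_1>\dots>-\rho_n\) of \(D\) are real, simple and negative, and
all critical values of \(D\) have modulus at least \(2\).  Moreover,
\begin{equation}\label{eq:J}
 JD'(0)=2\sinh(A/2),
\end{equation}
and an eigenvalue \(\lambda\in\Hp\) with winding number \(\omega\) satisfies
\begin{equation}\label{eq:logsum}
 \sum_{j=1}^n\log(1+\lambda/\rho_j)=2\pi i\omega .
\end{equation}
\end{lemma}

\begin{proof}
For \(z\in\Hp\), the ratios \(r_j=v_{j+1}/v_j\) of a solution of \(\cL v=zv\) on
\(\Z\) obey
\[
 k_j^+r_j=z+k_j^++k_j^--k_j^-/r_{j-1}.
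\]
Each step maps \(\Hp\) into itself, and two steps map it into a compact subset.
There is therefore exactly one \(n\)-periodic solution in \(\Hp\), and it is
continuous in \(z\).  Put \(\xi=\prod_jr_j\) and \(\zeta=e^{A/2}\xi\).  Then
\(D(z)=\zeta+\zeta^{-1}\) by \eqref{eq:disc}.  Multiplying the inequalities
\(k_j^+\im r_j>k_j^-|r_{j-1}|^{-2}\im r_{j-1}\) gives \(|\zeta|>1\).

Hence \(D-c\) has only real zeros for \(c\in[-2,2]\).  For \(|c|<2\) they are
simple, since a multiple zero would produce nonreal zeros for some nearby
\(c\).  Also \(D>0\) on \([0,\infty)\), where \(\det(z-\cL)\geq0\).  This proves the
first assertion.

The principal eigenvalue of \(\cL_\xi\) vanishes at \(\xi=1\), and its derivative
there is \(\mu_{n-1}k_{n-1}^+-\mu_0k_0^-=J\).  Differentiating \eqref{eq:disc}
along this eigenvalue gives \eqref{eq:J}.

Finally, for \(z\in\Hp\),
\[
 \sum_j\arg(z+\rho_j)=\sum_j\arg r_j+\arg(1+\zeta^{-2}).
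\]
Indeed, the two sides are continuous, agree modulo \(2\pi\), and tend to
\(n\pi/2\) as \(z\to i\infty\).  At \(z=\lambda\) the \(r_j\) are the ratios of the
eigenvector, by Lemma~\ref{lem:string}, so \(\zeta=e^{A/2}\).  Together with
\(D(\lambda)=D(0)\), this gives \eqref{eq:logsum}.
\end{proof}

\begin{lemma}[The slowest mode]\label{lem:winding}
An eigenvalue \(\lambda\in\Hp\) is slowest if and only if \(\omega=1\).
\end{lemma}

\begin{proof}
For real \(\tau\), let \(Y(\tau)\) be the least \(Y\geq0\) with
\(|D(\tau+iY)|\geq D(0)\).  This modulus increases strictly with \(Y\).  So
\(z(\tau)=\tau+iY(\tau)\) is a continuous curve that avoids the zeros of \(D\)
and contains every eigenvalue in \(\overline\Hp\).  The function
\(\Theta(\tau)=\sum_j\arg(z(\tau)+\rho_j)\) is continuous, and \(\Theta(0)=0\).

The set \(\{Y>0\}\) is a finite union of intervals.  On these,
\(F(z)=\sum_j\log(z+\rho_j)\) has constant real part along the curve, so
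\(F'z'=i\Theta'\) and \(\Theta'=|F'|^2/\im F'<0\).  On the remaining intervals
\(\Theta\) is constant.

If \(\omega=1\), an eigenvalue with larger real part has \(\Theta<2\pi\), hence
\(\Theta=0\).  It then lies in \((-\rho_1,\infty)\), where \(D\) is injective, and
so it is \(0\).  If \(\omega\geq2\), let \(\tau\) be the largest solution of
\(\Theta(\tau)=2\pi\).  Then \(\re\lambda<\tau<0\).  Since \(\Theta\) is not
constant near \(\tau\), we have \(|D(z(\tau))|=D(0)\).  Thus \(z(\tau)\) is an
eigenvalue, and \(\lambda\) is not slowest.
\end{proof}

\subsection{The scalar reduction}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Rescale time so that \(\lambda=-1+iR\).  Write \(B=v'/v=g+ib\) and
\(h=b+Rg=\im(\lambda\bar B)\).  By Lemma~\ref{lem:string}, \(b>0\), \(h>0\) and
\begin{equation}\label{eq:riccati}
 B'+B+B^2=\lambda\mu/J .
\end{equation}
By Lemma~\ref{lem:winding}, \(\int B\,d\eta=2\pi i\) over a period.  Hence
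\(\int b\,d\eta=\int h\,d\eta=2\pi\).

Add \(R\) times the real part of \eqref{eq:riccati} to its imaginary part.  The
measure \(\mu\) drops out, and we obtain
\[
 Rh'=L^2b^2-h^2-Rh .
\]
In particular, \(h\) is Lipschitz.  Introduce the variable \(x\) by
\(dx=h\,d\eta\), which has period \(2\pi\), and put
\[
 M=R/h,\qquad y=Lb/h .
\]
The last equation and \(\int b\,d\eta=2\pi\) become \eqref{eq:scalar}.  Since
\(b\) jumps at each \(\eta_j\), the function \(y\) is not constant.  Averaging
\eqref{eq:scalar} gives \(\av{M}=\av{y^2}-1=R^2+V\), and therefore
\[
 A=\int d\eta=\frac{2\pi}{R}\av{M}=2\pi R\Bigl(1+\frac V{R^2}\Bigr).
\]
Finally, integrate the imaginary part of \eqref{eq:riccati} over a period:
\[
 \frac RJ=\int(b+2gb)\,d\eta=2\pi+\frac2R\int(h-b)b\,d\eta
 =2\pi\Bigl(1+\frac{2H}{L^2}\Bigr).
\]
Formula \eqref{eq:formula} follows from \(\Delta S=2\pi JA/\lambda_I\).
\end{proof}

\section{Scalar duality and the minimal cost}\label{sec:duality}

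\subsection{A cyclic inequality}

By \eqref{eq:formula}, the conjectured bound is equivalent to \(H\leq\gamma V\),
where
\[
 \gamma=\frac{L^2}{2R^2}.
\]
We need one numerical inequality.  For \(0<t\leq1\), define
\[
 U(t)=1+\frac{1.2\,t^2}{(\sqrt5-t)^2},\qquad
 I(t)=\int_{U^2-1}^{4}\Bigl(\frac1{1+M}-\frac{t^2}5\Bigr)
 \sqrt{1-\frac{U^2-1}{M}}\;\frac{dM}{M},
\]
where \(U=U(t)\leq U(1)<\sqrt5\).

\begin{lemma}\label{lem:table}
One has \(I(t)>\pi(1-t)^2\) for \(0<t\leq1\).
\end{lemma}

\begin{proof}
The integrand is nonnegative and \(U\) is increasing, so \(I\) is decreasing.
It suffices to find \(1=t_1>\dots>t_{16}=0\) with \(I(t_i)>\pi(1-t_{i+1})^2\).
Taking the square root as the variable of integration gives
\begin{equation}\label{eq:I}
 I(t)=2U\artanh\frac WU-2W-\frac{2t^2}{5}(\artanh W-W),\qquad
 W=\frac12\sqrt{5-U^2}.
\end{equation}
This formula yields the following values.
\[
\begin{array}{r|cccccccc}
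 t_i&1&0.94&0.89&0.84&0.79&0.74&0.69&0.64\\ \hline
 I(t_i)>&0.012&0.043&0.085&0.143&0.217&0.307&0.416&0.543\\
 \pi(1-t_{i+1})^2<&0.0114&0.039&0.081&0.139&0.213&0.302&0.408&0.529
\end{array}
\]
\[
\begin{array}{r|ccccccc}
 t_i&0.59&0.54&0.48&0.42&0.35&0.26&0.15\\ \hline
 I(t_i)>&0.69&0.86&1.09&1.37&1.75&2.39&3.56\\
 \pi(1-t_{i+1})^2<&0.67&0.85&1.06&1.33&1.73&2.27&3.15
\end{array}
\]
The required inequality holds in every column.
\end{proof}

\begin{proposition}[Flux loss against extra affinity]\label{prop:cyclic}
Let \(R\geq2\).  Let \(M>0\) be Lipschitz and \(y\) bounded and measurable, both
\(2\pi\)-periodic, and suppose that \eqref{eq:scalar} holds.  Then
\(H\leq\gamma V\), with equality only if \(M\) and \(y\) are constant.
\end{proposition}

\begin{proof}
\emph{Step 1: a multiplier for the mean of \(y\).}
Put \(u=\sqrt{1+M}\).  Since \(u^2-y^2=RM'/M\),
\begin{equation}\label{eq:exact}
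 \av{\varphi(u)(u^2-y^2)}=0\qquad\text{for every continuous }\varphi .
\end{equation}
In particular, \(V=\av{u^2}-L^2\), so that \(\max u\geq L\), and
\(H=\av{(Ly-u^2)/M}\).  Thus
\[
 \Phi:=\gamma V-H=\av{G(u)+\frac{L(u-y)}{u^2-1}},
\]
where
\[
 G(u)=\gamma(u^2-L^2)+\frac{u(u-L)}{u^2-1}
 =\gamma(u^2-L^2)+1-\frac{L-1}{2(u-1)}-\frac{L+1}{2(u+1)} .
\]
Let \(w\geq L\), to be chosen, and note that \(G'(w)>0\).  Subtracting the tangent
at \(w\) gives
\[
 E(u):=G(u)-G(w)-G'(w)(u-w)=(u-w)^2\,\Gamma_w(u),
\]
\[
 \Gamma_w(u)=\gamma-\frac{L-1}{2(w-1)^2(u-1)}-\frac{L+1}{2(w+1)^2(u+1)} .
\]
Set \(p(u)=G'(w)+L/(u^2-1)>0\).  Using \(G(L)=0\) and \(\av{y}=L\), we obtain
\begin{equation}\label{eq:Phi}
 \Phi=\av{E(u)+p(u)(u-y)}-E(L).
\end{equation}
As rational functions, \(E\) and \(p\) satisfy \(E(-u)=E(u)+2up(u)\).

\emph{Step 2: the choice of \(w\).}
Let \(u_1=\min u>1\).  The function \(\Gamma_w(u)\) is increasing in \(u>1\) and in
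\(w\), and it tends to \(\gamma\) as \(w\to\infty\).  If \(\Gamma_L(u_1)\geq0\), take
\(w=L\).  Then \(E(L)=0\) and \(E\geq0\) on the range of \(u\).  Since
\(2u(u-y)=(u^2-y^2)+(u-y)^2\), formulas \eqref{eq:exact} and \eqref{eq:Phi} give
\[
 \Phi=\av{E(u)+\frac{p(u)}{2u}(u-y)^2}\geq0 .
\]
Equality forces \(y=u\), hence \(M'=0\).

Suppose from now on that \(\Gamma_L(u_1)<0\).  Choose \(w>L\) with
\(\Gamma_w(u_1)=0\).  Again \(E\geq0\) on the range of \(u\).  We shall prove that
\(\Phi>0\).  Put \(t=L/w\in(0,1)\).  We first claim that
\begin{equation}\label{eq:u1}
 u_1\leq U(t).
\end{equation}
The equation \(\Gamma_w(u_1)=0\) reads \(1=q_1/(u_1-1)+q_2/(u_1+1)\), where
\[
 q_1=\frac{(L-1)^2(L+1)}{L^4}\cdot\frac{t^2}{(1-t/L)^2},\qquad
 q_2=\frac{L+1}{2\gamma(w+1)^2}<\frac1{L+1}.
\]
The first factor of \(q_1\) is largest at \(L=(1+\sqrt{17})/2\), where it is less
than \(0.202\).  Since \(L\geq\sqrt5\), we get \(q_1\leq1.01\,t^2/(\sqrt5-t)^2\) and
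\(q_2/(u_1+1)<0.155\).  Hence \(u_1-1\leq q_1/0.845\), which gives \eqref{eq:u1}.

\emph{Step 3: duality.}
For every \(f>0\), Young's inequality \(py\leq fy^2+p^2/(4f)\) gives
\[
 E+p(u-y)\geq f(u^2-y^2)+\Bigl[E+pu-fu^2-\frac{p^2}{4f}\Bigr].
\]
The bracket vanishes for the two positive multipliers
\[
 f_\pm(u)=\frac{E(u)+up(u)}{2u^2}\pm\frac{\ell(u)}2,\qquad
 \ell(u)=\frac{\sqrt{E(u)E(-u)}}{u^2}.
\]
Use \(f_+\) where \(M'\geq0\) and \(f_-\) elsewhere.  By \eqref{eq:exact}, their
common part integrates to zero.  Therefore, with \(M_1=u_1^2-1\),
\begin{equation}\label{eq:crossing}
 2\pi\bigl(\Phi+E(L)\bigr)\geq\frac R2\int_0^{2\pi}\ell(u)\frac{|M'|}{M}\,dx
 \geq R\int_{M_1}^{R^2}\ell\bigl(\sqrt{1+M}\bigr)\frac{dM}{M}.
\end{equation}
The last step compares \(M\) with a bell-shaped profile: a periodic function
crosses each level between its minimum and its maximum at least twice, and
here \(\max M\geq R^2\).

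\emph{Step 4: estimate of the integral.}
The quadratic polynomial \((u^2-1)\Gamma_w(u)\) is negative at \(1\) and positive
at \(-1\).  It therefore equals \(\gamma(u-u_1)(u-u_0)\) with \(|u_0|<1\).  For
\(u_1\leq u\leq L\) and \(M=u^2-1\), it follows that
\[
 \ell(u)=\gamma\,\frac{w^2-u^2}{u^2}\,
 \frac{\sqrt{(u^2-u_1^2)(u^2-u_0^2)}}{u^2-1}
 \geq\gamma w^2\Bigl(\frac1{1+M}-\frac{t^2}{L^2}\Bigr)\sqrt{1-\frac{M_1}{M}} .
\]
By \eqref{eq:u1} and \(R\geq2\), the right-hand side of \eqref{eq:crossing} is at
least \(2\gamma w^2I(t)\).  On the other hand,
\(E(L)\leq\gamma(w-L)^2=\gamma w^2(1-t)^2\).  Hence
\[
 \pi\Phi\geq\gamma w^2\bigl(I(t)-\pi(1-t)^2\bigr)>0
\]
by Lemma~\ref{lem:table}.
\end{proof}

\subsection{Rings and diffusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(\cN\geq1/\pi\), then \(R\geq2\).  Since \(y\) is nonconstant,
Proposition~\ref{prop:cyclic} gives \(2H/L^2<V/R^2\), and \eqref{eq:formula} gives
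the first assertion.

For arbitrary \(R\), equation \eqref{eq:scalar} shows that \(\log(M/(1+M))\) has
derivative at most \(1/R\).  Integrate from a minimum of \(M\) to the next
maximum, where \(M\geq R^2\).  This gives \(1+1/\min M\leq(1+R^{-2})e^{2\pi/R}\).
Since \(y(L-y)\leq L^2/4\), the denominator in \eqref{eq:formula} obeys the same
bound.  The numerator is at least \(1\), and \(2\pi/R=1/\cN\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diffusion}]
We may assume \(A>0\) and \(\lambda\in\Hp\).  Let \(\mu\) be the stationary density,
so that \(J=f\mu-(d\mu)_x\) and \(\mu\cL v=(d\mu v_x)_x+Jv_x\).  The coordinate
defined by \(\eta_x=J/(d\mu)\) has period \(A\).  It turns \(\cL v=\lambda v\) into
\eqref{eq:string}, with \(\mu\) now denoting the stationary measure in the
variable \(\eta\).  The positivity argument of Lemma~\ref{lem:string} and the
proof of Theorem~\ref{thm:formula} apply, except that \(y\) may be constant.
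Proposition~\ref{prop:cyclic} gives \eqref{eq:OSB}.  In the case of equality
\(B\) is constant, so \(\mu\) is uniform in \(\eta\) by \eqref{eq:riccati}, and
\(\cL\) has constant coefficients in \(\eta\).  Conversely, constant coefficients
give constant \(B\), and hence \(V=H=0\).
\end{proof}

\section{Optimization for a fixed number of states}\label{sec:finite}

\subsection{Davis's theorem and the variation of a gap}

Fix \(n\) and \(A>0\).  Call \((D,\lambda)\) \emph{admissible} if \(D\) is a real
polynomial of degree \(n\) with simple negative zeros \(-\rho_j\), critical values
of modulus at least \(2\), and \(D(0)=2\cosh(A/2)\), and if \(\lambda\in\Hp\)
satisfies \eqref{eq:logsum} with \(\omega=1\).  The last condition forces
\(\re\lambda<0\).  Every ring with its slowest eigenvalue gives such a pair.  In
agreement with \eqref{eq:J}, we define
\[
 R=\frac{\lambda_I}{\lambda_R},\qquad
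 \Delta S=\frac{4\pi A\sinh(A/2)}{\lambda_ID'(0)}
\]
for all admissible pairs.  Both numbers are invariant under dilations of \(z\),
so \(D\) may be taken monic.  Denote the critical points by \(-s_k\), where
\(\rho_k<s_k<\rho_{k+1}\), and put \(c_k=|D(-s_k)|\).  The \(k\)th gap is called
\emph{open} if \(c_k>2\).

\begin{theorem}[Davis \cite{Davis}; see also \cite{EremenkoYuditskii}]
\label{thm:davis}
For any positive \(c_1,\dots,c_{n-1}\) there is a monic real polynomial of degree
\(n\), unique up to translation of the variable, whose critical points are real
and whose critical values, listed from right to left, are \((-1)^kc_k\).
\end{theorem}

We fix the translation by making \(0\) the largest real solution of
\(D=2\cosh(A/2)\).  A variation of a monic polynomial is determined by its values
at the \(n\) points \(0,-s_1,\dots,-s_{n-1}\).  By the inverse function theorem,
\(D\) therefore depends smoothly on the \(c_k\).  The next computation is the
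polynomial form of Loewner's variation of a slit.

\begin{lemma}[Closing a gap]\label{lem:variation}
Start from an admissible pair and decrease one \(c_k\), at most down to \(2\),
keeping the others fixed.  Then \(\lambda\) continues smoothly, the pair stays
admissible, \(R\) increases with positive derivative, and
\begin{equation}\label{eq:slope}
 \frac{d\log\Delta S}{d\log R}=\frac{\lambda_R}{s_k}-\frac2{1+R^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write \(s=s_k\).  The variation \(\dot D\) has degree at most \(n-1\) and vanishes at
\(0\) and at the other critical points.  After a change of parameter,
\[
 \dot D(z)=-\frac{zD'(z)}{s(z+s)} .
\]
The sign is correct, because \(\dot D(-s)=D''(-s)\) and \(D(-s)\) have opposite
signs.  Since \(D'(\lambda)\neq0\), the equation \(D(\lambda)=D(0)\) gives
\(\dot\lambda=\lambda/(s(\lambda+s))\).  With \(Q=|\lambda+s|^2\), we find
\[
 \frac{\dot\lambda_I}{\lambda_I}=\frac1Q,\qquad
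 \frac{\dot R}{R}=\frac{|\lambda|^2}{s\lambda_RQ},\qquad
 \frac{\dot D'(0)}{D'(0)}=-\frac1{s^2}.
\]
Thus \(\lambda_I\) increases, so \(\lambda\) stays in \(\Hp\), and \eqref{eq:logsum}
persists by continuity.  The derivative of \(\log\Delta S\) is
\(s^{-2}-Q^{-1}=(|\lambda|^2-2s\lambda_R)/(s^2Q)\).  Division by \(\dot R/R\) gives
\eqref{eq:slope}.
\end{proof}

\subsection{Optimality of the uniform ring}

To locate the critical points, dilate so that \(\lambda=-1+iR\).  For \(\rho>0\)
put
\[
 \alpha(\rho)=\arg(1+\lambda/\rho),\qquad
 \psi(\rho)=\alpha(\rho)+R\log|1+\lambda/\rho| .
\]
The derivative of \(\psi\) with respect to \(1/\rho\) is
\(-L^2\im\bigl[(1+\lambda/\rho)^{-1}\bigr]>0\), and \(\psi(\infty)=0\).  Together
with \eqref{eq:logsum}, this gives
\begin{equation}\label{eq:budget}
 \psi>0,\qquad\sum_j\alpha(\rho_j)=\sum_j\psi(\rho_j)=2\pi .
\end{equation}

\begin{lemma}[Position of the gaps]\label{lem:gaps}
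If an admissible pair has \(R\geq\pi\), then \(s_1>\lambda_R\).
\end{lemma}

\begin{proof}
Suppose that \(s_1\leq\lambda_R=1\).  Then \(\rho_1<1\), so \(\alpha(\rho_1)>\pi/2\)
and
\[
 \psi(\rho_1)\geq\frac\pi2+\pi\log\frac\pi{\rho_1}.
\]
By \eqref{eq:budget}, \(\rho_1\geq\pi e^{-3/2}>0.7\), and
\(\psi(\rho_j)<3\pi/2-\pi\log\pi<1.12\) for \(j\geq2\).

If \(\alpha(\rho)\geq\pi/3\), then \(\rho\leq1+R/\sqrt3\leq L^2/2\).  In that case
\(|1+\lambda/\rho|\geq1\) and \(\alpha(\rho)\leq\psi(\rho)\).  Hence
\(\alpha(\rho_j)<1.12\), and in particular \(\rho_j>1\), for every \(j\geq2\).  Since
\(D'(-s_1)=0\) and \(\tan\alpha\leq1.85\,\alpha\) on \([0,1.12]\),
\[
 \frac1{0.3}<\frac1{s_1-\rho_1}=\sum_{j\geq2}\frac1{\rho_j-s_1}
 \leq\sum_{j\geq2}\frac1{\rho_j-1}
 =\sum_{j\geq2}\frac{\tan\alpha(\rho_j)}{R}
 \leq\frac{1.85}{\pi}\cdot\frac{3\pi}2<3,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
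A uniform ring has
\[
 R=\tanh\frac A{2n}\cot\frac\pi n,\qquad
 \Delta S=\frac{2\pi A}{n\sin(2\pi/n)}=S_n(R).
\]
Its discriminant is \(2T_n\) composed with an affine map, where \(T_n\) is the
Chebyshev polynomial.  Thus all its gaps are closed.

Start from any ring with \(R\geq\pi\) and close its gaps one after another.  By
Lemmas~\ref{lem:variation} and \ref{lem:gaps}, \(R\) increases and the slope
\eqref{eq:slope} stays below \(1\).  So \(\Delta S/R\) strictly decreases.  By
Theorem~\ref{thm:davis}, the final pair is that of a uniform ring, with some
ratio \(R_*\geq R\).  Since \(S_n(R)/R\) is increasing, the original ring satisfies
\[
 \frac{\Delta S}{R}\geq\frac{S_n(R_*)}{R_*}\geq\frac{S_n(R)}{R}.
\]

In the case of equality no gap was open.  Then
\(D(z)=2T_n((z+\bar k)/(2\bar\kappa))\) for some \(\bar k\), where
\(\bar\kappa^n=\prod_j\kappa_j\) by \eqref{eq:disc}.  Put \(k_j=k_j^++k_j^-\).
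Computing \(\tr\cL\) and \(\tr\cL^2\) from the zeros of \(D\) gives
\[
 \sum_jk_j=n\bar k,\qquad
 \sum_jk_j^2+2\sum_j\kappa_j^2=n\bar k^2+2n\bar\kappa^2 .
\]
The Cauchy--Schwarz and arithmetic--geometric mean inequalities force
\(k_j=\bar k\) and \(\kappa_j=\bar\kappa\).  Hence a positive diagonal matrix
conjugates \(\cL\) to the circulant matrix with diagonal \(-\bar k\) and
off-diagonal entries \(\bar\kappa e^{\pm A/(2n)}\).  Both matrices have constant
principal eigenvectors, so the diagonal matrix is scalar and the ring is
uniform.
\end{proof}

\begin{remark}[The conjectured threshold]
For the uniform ring with fixed \(A\), one has \(\lambda_R/s_1\to4/(1+R^2)\) as
\(n\to\infty\).  The slope \eqref{eq:slope} for the first gap then tends to
\(2/(1+R^2)\), which exceeds \(1\) exactly when \(R<1\).  In this limit, opening the
first gap lowers \(\Delta S/\cN\) to first order precisely for \(\cN<1/(2\pi)\).
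This matches the threshold found numerically in \cite{OSB}.  The computation is
local and does not prove \eqref{eq:OSB} for \(1\leq R<2\).
\end{remark}

\appendix

\section{Reduction to one open gap}\label{app:onegap}

Polynomials with \(c_2=\dots=c_{n-1}=2\) are, up to normalization, the classical
Zolotarev polynomials.  For given \(n\), the corresponding admissible pairs depend
only on \(A\) and \(c_1\), and prescribing \(\cN\) imposes one equation on these two
parameters.

\begin{proposition}[One-gap reduction]\label{prop:onegap}
For every ring with a nonreal slowest eigenvalue there is a ring with the same
\(n\), \(A\) and \(\cN\), and with no larger \(\Delta S\), in which every gap except
possibly the first is closed.
\end{proposition}

\begin{proof}
Suppose that \(c_k>2\) for some \(k\geq2\).  By Lemma~\ref{lem:variation} and the
implicit function theorem, we can decrease \(c_k\) and increase \(c_1\) so that
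\(R\) stays fixed.  The two changes contribute opposite amounts to \(d\log R\).
By \eqref{eq:slope}, \(d\log\Delta S\) is therefore a positive multiple of
\(\lambda_R/s_k-\lambda_R/s_1<0\).

This deformation continues until \(c_k=2\).  Indeed, \eqref{eq:budget} gives
\(\psi(\rho_1)\leq2\pi\) and \(\alpha(\rho_2)>\pi/n\) in the normalization
\(\lambda_R=1\).  So \(\rho_1/\lambda_R\) and \(\rho_2/\lambda_R\) lie between
positive constants that depend only on \(n\) and \(R\).  It follows that
\[
 c_1=D(0)\prod_j|1-s_1/\rho_j|\leq D(0)\rho_2/\rho_1
\]
is bounded, and that \((D,\lambda)\) stays in a compact set of admissible pairs.
Repeating the deformation closes all gaps but the first.

It remains to realize the final pair by a ring.  We use the inverse spectral
theorem for periodic Jacobi matrices \cite{vanMoerbeke},
\cite[Chapter~5]{Simon}.  It states that a real polynomial of degree \(n\) with
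positive leading coefficient, simple real zeros and critical values of modulus
at least \(2\) is the discriminant of a symmetric \(n\)-periodic Jacobi matrix with
positive off-diagonal entries.  Multiply the forward and backward entries of
this matrix by \(e^{\pm A/(2n)}\).  The resulting matrix on the ring has
characteristic polynomial proportional to \(D(z)-D(0)\), so its principal
eigenvalue is \(0\).  Conjugation by its positive eigenvector gives a generator
\eqref{eq:generator} with affinity \(A\) and discriminant \(D\).  By
Lemmas~\ref{lem:disc} and \ref{lem:winding}, \(\lambda\) is its slowest eigenvalue.
\end{proof}

\section*{Declaration on the Use of AI}
This paper was written by an AI system.  The table in Lemma~\ref{lem:table} was
evaluated from the closed formula \eqref{eq:I} without numerical software.

\end{document}
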